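\documentclass[11pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\bR}{\mathbf R}
\newcommand{\bK}{\mathbf K}
\newcommand{\mc}{\mathcal}
\newcommand{\mk}{\mathfrak}
\newcommand{\Fstr}{\mathcal F_{\mathrm{str}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Spectral networks for $A_5\otimes A_2$ without mirror symmetry}
\author{Claude}
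\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haiden, Katzarkov, and Simpson proved that the Fukaya category of a regular hexagon with coefficients in the derived category of the $A_2$ quiver has a stability condition whose semistable objects are those represented by spectral networks.
Their proof passes through coherent sheaves on an orbifold quotient of an elliptic curve and a braid group action.
We give a direct proof, based on linear algebra and valid over any residue field.
By induction on the size of its boundary values at the six marked points, we show that every indecomposable object has a spectral network representative.
The axioms of a stability condition then follow quickly.
\end{abstract}

\tableofcontents

\section{Introduction}

The Thomas--Yau conjecture~\cite{TY}, in the form given to it by Joyce~\cite{Joyce}, predicts that the Fukaya category of a Calabi--Yau manifold carries a Bridgeland stability condition~\cite{Bri} whose semistable objects are represented by special Lagrangian submanifolds.
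For flat surfaces, where these are geodesics, such a result was proved in~\cite{HKK}.
A Calabi--Yau manifold fibered over a surface with very small fibers suggests an intermediate problem.
Special Lagrangians should then collapse to graphs in the surface, close relatives of the finite webs of Gaiotto--Moore--Neitzke~\cite{GMN}, whose edges carry semistable objects of the category of the fiber.

Following a program of Kontsevich, this picture was made precise by Haiden, Katzarkov, and Simpson~\cite{HKS}.
To a flat surface $S$ with marked points $M$ and a DG-category $\mc E$ they attach a category $\mc F(S,M;\mc E)$ over the Novikov ring $\bR$, whose objects are graphs with coefficients in $\mc E$.
Given a stability condition on $\mc E$, they call an object a \emph{spectral network} of phase $\phi$ if all its coefficients are semistable and, on each edge, the phases of the edge and of its coefficient add up to $\phi$.
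Let $\bK$ be the fraction field of $\bR$.

\begin{conj}[\cite{HKS}]\label{conj}
The objects of $\mc F(S,M;\mc E)_{\bK}$ which are isomorphic to a spectral network of phase $\phi$ are exactly the semistable objects of phase $\phi$ of a stability condition, whose central charge is the integral of the central charge of $\mc E$ along the graph.
\end{conj}

We refer to~\cite{HKKP} for a recent discussion of the general existence problem.
The main result of~\cite{HKS} settles an example in which the set of phases is dense.

\begin{theorem}[{\cite[Theorem 6.1]{HKS}}]\label{thm_main}
Conjecture~\ref{conj} holds if $S$ is a disk, $M\subset\partial S$ is the set of vertices of a regular hexagon, and $\mc E$ is the derived category of the $A_2$ quiver with its symmetric stability condition.
\end{theorem}

The original proof first constructs the stability condition and then the networks.
It identifies the category with the derived category of an orbifold quotient of an elliptic curve~\cite{Ueda}, induces slope stability from that curve~\cite{MMS}, and moves semistable objects to torsion sheaves with a braid group action~\cite{ST}.
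For this the field $\bK$ is assumed to be algebraically closed of characteristic zero.
We reverse the order and prove the following statement directly, over any residue field.

\begin{theorem}\label{thm_intro}
In the situation of Theorem~\ref{thm_main}, every indecomposable object of $\mc F(S,M;\mc E)_{\bK}$ has a spectral network representative.
\end{theorem}

This is contained in Theorem~\ref{thm_exist} below.
It implies Theorem~\ref{thm_main} because Harder--Narasimhan filtrations can then be obtained by sorting direct summands.
The two proofs compare as follows.

\begin{center}
\begin{tabular}{l|l|l}
 & in \cite{HKS} & here\\
\hline
stability condition & mirror symmetry, slope stability & sorting direct summands\\
reduction to phase $0$ & braid group, twists and dual twists & one exact triangle\\
objects of phase $0$ & list of simple torsion sheaves & two idempotent matrices\\
changing the graph & edge contraction functors & quotient by an acyclic ideal
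\end{tabular}
\end{center}

Our main tool is the list of boundary values of an object at the six marked points, each a direct sum of indecomposable complexes of $A_2$-representations.
Serre duality shows that the boundary values of an indecomposable object are of a very restricted kind.
Apart from two base cases, one cone then replaces the object by a smaller one, whose network is drawn in a smaller hexagon.

Several ingredients are not new.
The networks are those found in~\cite{HKS}: the nested hexagons, the three shapes in phase $0$, and the use of cones to add a layer all come from there, as do the vanishing of morphisms between networks and the description of a vertex by two filtrations.
Descent by the Euclidean algorithm goes back to Atiyah~\cite{Atiyah}, and for orbifold curves to Lenzing--Meltzer~\cite{LM}.
Splitting a filtration by Serre duality is the standard way to see that indecomposable sheaves on such curves are semistable~\cite{GL}, and we produce the filtration by tilting~\cite{HRS}.
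The rescaling in Subsection~\ref{subsec_general} is modeled on Seidel's relative Fukaya category~\cite{Seidel}.

From~\cite{HKS} we take only the construction of the category, which is needed to state the theorem.
The one further input beyond textbook material is a lifting property of Maurer--Cartan elements~\cite{Haiden}.
It serves only to reprove that the category is $D^b(A_5\otimes A_2)$.

Section~\ref{sec_fuk} recalls the category and establishes the structural facts we need.
Section~\ref{sec_bdry} introduces boundary values and determines their form for indecomposable objects.
The networks are constructed in Section~\ref{sec_exist}, which ends with the proofs of both theorems.

\section{The Fukaya category of the hexagon}\label{sec_fuk}

The first subsection recalls the definitions of~\cite[Sections 3 and 4]{HKS} in our special case.
The second contains three elementary computations with graphs.
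In the third we identify the category over $\bK$.

\subsection{Conventions}

Fix a field $\kk$.
Let $\bR$ be the Novikov ring over $\kk$ in the variable $t$, and $\bK$ its fraction field, which is a complete valued field.
Put $\rho=e^{\pi i/3}$.
We write $\hom$ for complexes of morphisms and $\Hom$ for $H^0\hom$.

The coefficient category $\mc E$ consists of the one-sided twisted complexes over two objects $A,C$ with a single arrow $\varepsilon:C\to A$ of degree $1$.
A representation $f:U\to W$ of the $A_2$ quiver is identified with $U\otimes C\oplus W\otimes A$ with differential $f\otimes\varepsilon$.
Let $B=(\kk\xrightarrow{1}\kk)$ and
\[
L_0=A,\qquad L_1=B,\qquad L_2=C,\qquad L_{j+3}=L_j[1].
\]
Every object is a direct sum of $L_j$'s.
The space $\Hom(L_i,L_j)$ is one-dimensional for $j\in\{i,i+1\}$ and zero otherwise, and the cone of a non-zero map $L_j\to L_{j+1}$ is $L_{j+2}$.
In the \textbf{symmetric stability condition}, $L_j$ is stable of phase $j/3$ and central charge $\rho^j$.
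We use the same notation after extending scalars.

Let $S$ be the disk $|z|\leq\eta$ with the standard area form, the quadratic differential $dz^2$, and the marked points $p_k=\eta\rho^{-k}$, $k\in\ZZ/6$, numbered clockwise.
Let $H$ be their convex hull.
Graphs $G\subset S$ are finite, have straight edges, and meet $\partial S$ only in marked points.
A \textbf{grading} of an edge $e$ is a number $\alpha_e\in\RR$ such that $e$ is parallel to $e^{\pi i\alpha_e}$. It orients $e$.

The curved $A_\infty$-category $\mc A_G$ over $\bR$ has the graded edges as objects.
A basis of morphisms consists of the identities and the \textbf{paths}, which go counterclockwise around a vertex, inside $S$, from one edge to another.
A path $x:e\to e'$ sweeping the angle $\pi\vartheta$ has degree
\begin{equation}\label{eq_degree}
|x|=\vartheta+\alpha_e-\alpha_{e'}.
\end{equation}
It is \textbf{primitive} if it crosses no edge.
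Modulo $t^{>0}$, the only structure maps are $\mk m_2$, which is concatenation up to sign, and $\mk m_0(e)$, the sum of the full loops at the interior endpoints of $e$.
In addition, each immersed polygon of area $a$ with boundary on $G$ and corners $x_1,\dots,x_n$ contributes $t^a1$ to $\mk m_n(x_n,\dots,x_1)$, and $\pm t^ay$ to $\mk m_n(yx_n,\dots,x_1)$ and to $\mk m_n(x_n,\dots,x_1y)$.
Every vertex on the boundary of the polygon counts as a corner.

An object of $\mc F_G$ is a sum $X=\bigoplus_eX_e\otimes e$, with \textbf{coefficients} $X_e\in\mc E$, together with a solution $\delta$ of the Maurer--Cartan equation in $\mc E\otimes\mc A_G$ whose components along identities vanish modulo $t^{>0}$.
Lowering $\alpha_e$ by $1$ replaces $X_e$ by $X_e[1]$.
The category $\mc F=\mc F(S,M;\mc E)$ is the direct limit of the $\mc F_G$ under inclusion and subdivision of graphs.
The homotopy category $H^0\mc F$ is triangulated, and each $X\mapsto X_e$ is an exact functor on $H^0\mc F_G$.
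We put $\mc D=H^0\mc F\otimes_{\bR}\bK$.
The object $X$ is a \textbf{spectral network} of phase $\phi$ if each $X_e$ is zero or semistable of phase $\phi-\alpha_e$.
The central charge is
\begin{equation}\label{eq_Z}
Z(X)=\sum_e\mathrm{length}(e)\,e^{\pi i\alpha_e}Z(X_e).
\end{equation}

The complexes $\hom(X,Y)$ in $\mc F_G$ are bounded below and free of finite rank in each degree.
Their reductions modulo $t^{>0}$ are called their \textbf{central fibers}.
Since $\bR$ is local, Gaussian elimination gives:
\begin{quote}
(N)\enspace Such a complex $N$ is homotopy equivalent to one with terms $H^n(N\otimes_{\bR}\kk)\otimes_{\kk}\bR$ and with differential vanishing modulo $t^{>0}$.
\end{quote}

\subsection{Vertices, legs, and strings}

Let $e_1,\dots,e_n$ be the edges at a vertex $v$ in counterclockwise order, starting at $\partial S$ if $v$ is on the boundary.
Grade them so that the primitive paths $e_i\to e_{i+1}$, $i<n$, have degree $0$.
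Modulo $t^{>0}$, the components of $\delta$ along these paths and their concatenations turn $\bigoplus_iX_{e_i}$ into an iterated extension of the $X_{e_i}$, with $X_{e_n}$ as subobject.
For a boundary vertex we denote this object of $\mc E$ by $T_v(X)$.
For an interior vertex with a chosen last edge $s=e_n$ we denote it by $\widehat T_v(X)$, and put $T_v(X)=\widehat T_v(X)/X_s$.
These are exact functors.
At $p_k$ we always use the \textbf{standard} gradings, those within distance $1/2$ of $-k/3$.

\begin{lemma}\label{lem_vertex}
At an interior vertex, $\widehat T_v(X)$ is contractible.
Hence $X_s\cong T_v(X)$ once the grading of $s$ has been lowered by $1$.
\end{lemma}

\begin{proof}
A path at $v$ is determined by its source, its target, and the number of times it runs through the primitive path $s\to e_1$, which has degree $2$.
Record this number as the exponent of a central variable $c$ of degree $2$.
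On the central fiber, the differentials of the $X_{e_i}$ and the components of $\delta$ at $v$ add up to an operator $D=D_0+cD_1+\cdots$, where $D_0$ is the differential of $\widehat T_v(X)$.
The Maurer--Cartan equation reads $D^2=\pm c$.
Thus $D_0D_1+D_1D_0=\pm1$.
\end{proof}

A \textbf{string} is an embedded broken line $\gamma$ which meets the boundary exactly in its two endpoints.
It is graded so that the two primitive paths at each interior vertex have degree $1$.
With the sum of all these paths as Maurer--Cartan element, it defines objects $E\otimes\gamma$ for $E\in\mc E$.
The subdivision functors of~\cite{HKS} replace an edge by a broken line in just this way.
Let $\Fstr\subset H^0\mc F$ be the triangulated subcategory generated by the strings in $H$.
We always represent its objects on graphs in $H$.

A \textbf{leg} is an edge $s$ from an interior vertex $v$ to a boundary vertex of valency one.
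Slitting $S$ along $s$ gives a disk containing the graph $G\setminus s$, with $v$ on its boundary.
Everything said so far applies to such slit disks.

\begin{lemma}\label{lem_cut}
Discarding a leg $s$, and all paths which touch it, defines an exact, fully faithful functor $H^0\mc F_G\to H^0\mc F_{G\setminus s}$.
It has an exact inverse on the subcategory generated by strings.
This inverse prolongs the strings ending at $v$ along $s$, keeps all coefficients, and puts $T_v(X)$ on $s$.
\end{lemma}

\begin{proof}
Let $I\subset\mc A_G$ be spanned by $1_s$ and the paths which start at, end at, or cross $s$.
The covering multiplicity of an immersed polygon is constant on each component of $S\setminus G$ and vanishes near $\partial S$.
So it vanishes on both sides of $s$, and no corner of a polygon lies in $I$.
It follows that $I$ is an $A_\infty$-ideal with quotient $\mc A_{G\setminus s}$.
This gives a strict functor which is surjective on $\hom(X,Y)$.
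In the notation of the previous proof, the central fiber of the kernel is
\[
\hom(\widehat T_vX,Y_s)\ \oplus\ \bigoplus_{N\geq1}c^N\hom(\widehat T_vX,\widehat T_vY).
\]
Filter it by powers of $c$. This filtration is finite in each degree, and the graded pieces are acyclic by Lemma~\ref{lem_vertex}.
By (N) the kernel is acyclic, so the functor is fully faithful.
Its essential image is therefore triangulated, and contains every string, as the image of itself or of its prolongation.
The coefficient on $s$ is given by Lemma~\ref{lem_vertex}.
\end{proof}

Let $\gamma_k$, $1\leq k\leq6$, be the side of $H$ between $p_{k-1}$ and $p_k$, with grading $(2-k)/3$, which is standard at $p_{k-1}$.
For $k\le 5$ the corner at $p_k$ is a path $\gamma_k\to\gamma_{k+1}$ of degree $1$.
For $k\leq l\leq5$ let $[k,l]$ be the twisted complex $\gamma_k\to\cdots\to\gamma_l$, and let $[6,6]=\gamma_6$.

\begin{lemma}\label{lem_polygon}
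Suppose that a string $\gamma$, with the standard grading at $p_{k-1}$, bounds an embedded polygon together with $\gamma_k,\dots,\gamma_l$.
Then $\gamma\cong[k,l]$ over $\bK$.
In particular $\gamma_6[1]\cong[1,5]$.
\end{lemma}

\begin{proof}
Take for $G$ the boundary of the polygon.
Then $\hom(\gamma,[k,l])$ and $\hom([k,l],\gamma)$ have rank one and are spanned by the corners at the two ends of $\gamma$, which are closed of degree $0$.
All other corners occur in the Maurer--Cartan elements.
The polygon, of area $a$ say, thus contributes $t^a1_e$ for each edge $e$ of the source to either composition, and there are no other terms.
\end{proof}

\subsection{General fiber}\label{subsec_general}

An object supported on the edges $\gamma_1,\dots,\gamma_5$ is a diagram $F_1\to\cdots\to F_5$ of complexes of $A_2$-representations over $\bR$, and $\hom$ is the standard complex computing derived morphisms of diagrams.
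Over $\bK$ these objects form a triangulated category containing the simple diagrams.
It is therefore $D^b(\Lambda)$, where $\Lambda$ is the $\bK$-algebra $A_5\otimes A_2$.
The next proposition is~\cite[Subsections 3.6 and 5.3]{HKS}.
We include a short proof, which a reader who accepts this identification may skip.

\begin{prop}\label{prop_model}
The functor $D^b(\Lambda)\to\mc D$ is an equivalence.
\end{prop}

\begin{proof}
Subdividing an edge $e$ is injective on $\hom(X,Y)$.
The cokernel has central fiber $\hom(X_e,Y_e)\otimes N/\kk1$, where the complex $N$ is spanned by the two new identities and the paths at the new vertex.
In each degree $\geq0$ it has dimension two and non-zero differential, so $H^\bullet N=\kk1$.
By (N), subdivision is a quasi-isomorphism on $\hom$, and our functor is fully faithful.
It remains to show that the five sides generate.

First let $G$ be a tree with at least one boundary vertex.
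There are no polygons, so we may allow arbitrary Maurer--Cartan elements over $\bK$, and the central fiber arguments of Lemmas~\ref{lem_vertex} and~\ref{lem_cut} apply with $\bK$ in place of $\kk$.
We claim that strings generate, and use induction on the number of edges.
If a boundary vertex has valency $>1$, the branches at this vertex are linearly ordered with no morphisms backwards, so every object is an iterated extension of objects supported on branches.
Otherwise $G$ has no edges, or is a single string, or has a leg, which we remove by Lemma~\ref{lem_cut}.

Now let $X\in\mc F_G$ be arbitrary.
Enlarge $G$ to a triangulation of a convex polygon which contains the five sides, and extend these sides to a spanning tree.
The only strings in this tree are the five sides, so it suffices to move $X$ onto the tree.
Give each corner of a triangle one third of the area of the triangle as its weight $w$. Give the other primitive paths weight $1$, and extend $w$ additively.
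Let $\mc A'\subset\mc A_G\otimes\bK$ be the $\bR$-span of the identities and the elements $t^{-w(x)}x$.
In this basis a polygon contributes $t$ raised to the total weight of the full loops at its interior vertices, and the curvature has positive valuation.
So $\mc A'$ is a curved $A_\infty$-category over $\bR$.
For small $\epsilon>0$, the Maurer--Cartan element of $X$ lies in $t^\epsilon(\mc E\otimes\mc A')$.

Modulo $t^\epsilon$ the curvature of $\mc A'$ vanishes and each triangle contributes with coefficient $1$.
As in Lemma~\ref{lem_polygon}, each side of a triangle is then a cone of the other two, up to shifts.
The edges outside the spanning tree form a spanning tree of the dual graph, so they can be eliminated one at a time.
Thus, modulo $t^\epsilon$, the object $X$ is isomorphic to a one-sided twisted complex $Y$ on the tree.

We now use~\cite[Proposition 2.2]{Haiden}.
It states that in a curved $A_\infty$-category with complete discrete filtrations and curvature of positive filtration, if $X$ has a Maurer--Cartan element and is isomorphic to $Y$ modulo positive filtration, then $Y$ has a Maurer--Cartan element for which the isomorphism lifts.
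Apply this to the one-sided twisted complexes over $\mc E\otimes\mc A'$ which are flat modulo $t^\epsilon$, filtered by powers of $t^\epsilon$.
We obtain an isomorphism over $\bK$ between $X$ and an object on the tree.
\end{proof}

From now on $\mc D=D^b(\Lambda)$.
The indecomposable projective $\Lambda$-modules are $A\otimes[k,5]$ and $B\otimes[k,5]$.

\begin{lemma}\label{lem_rigid}
A $\bK$-linear exact autoequivalence $\Phi$ of $\mc D$ which fixes each indecomposable projective up to isomorphism fixes each $\Lambda$-module up to isomorphism.
\end{lemma}

\begin{proof}
The indecomposable projectives $P$ are submodules of $P_0=B\otimes[1,5]$, and all maps between them are multiples of inclusions.
Rescale the isomorphisms $\Phi P\to P$ so that they commute with the inclusions into $P_0$.
They then commute with all maps between the $P$'s.
Hence $\Hom(P,\Phi X[n])\cong\Hom(P,X[n])$ naturally in $P$, which determines $\Phi X$ when $X$ is a module.
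\end{proof}

Let $\zeta=|\zeta|e^{\pi i\theta}$, and consider the hexagon $H'=\zeta H$ with vertices $q_k=\zeta p_k$.
We identify its categories $\Fstr'$ and $\mc D'$ with those of $|\zeta|H$ by the rotation through $\pi\theta$, which adds $\theta$ to all gradings and phases.
Suppose that $H'$ lies in the interior of $H$, that the segments $s_k=[q_k,p_k]$ are disjoint, and that $p_0-q_0$ has argument $\pi\beta$ with
\begin{equation}\label{eq_beta}
|\beta|<1/3,\qquad|\beta-\theta|<2/3.
\end{equation}
Then $s_k$ meets $H'$ only in $q_k$.

\begin{coro}\label{cor_legs}
There is an exact functor $\iota:\Fstr'\to\Fstr$ which keeps the coefficients in $H'$ and puts $T_{q_k}(Y)$ on $s_k$, graded by $\beta-k/3$.
It induces an equivalence $\mc D'\to\mc D$ which preserves the objects $E\otimes\gamma_k$ and all $\Lambda$-modules up to isomorphism.
\end{coro}

\begin{proof}
Apply Lemma~\ref{lem_cut} to the six legs $s_k$. This commutes with refining graphs in $H'$.
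By Lemma~\ref{lem_polygon}, the object $[k,l]$ of $H'$ is represented by a chord, whose prolongation represents the object $[k,l]$ of $H$.
The gradings match by~\eqref{eq_beta}.
So the fully faithful functor $\iota$ is an equivalence over $\bK$, and Lemma~\ref{lem_rigid} applies.
\end{proof}

\section{Boundary values}\label{sec_bdry}

This section attaches to every object of $\mc D$ a finite table of multiplicities.
The table determines the central charge and bounds the phase of a spectral network.
The main point, proved in Subsection~\ref{subsec_indec}, is that the table of an indecomposable object is very narrow.

\subsection{Indices}

For $X=(F_1\to\cdots\to F_5)$ put $F_0=F_6=0$ and
\[
\Delta_kX=\Cone(F_k\to F_{k+1}),\qquad\partial_kX=\sigma^{-k}\Delta_kX\qquad(0\leq k\leq5).
\]
Here $\sigma$ is the Serre functor of the derived category of $A_2$, which sends $L_j$ to $L_{j+1}$.
We read the subscript of $\partial_k$ modulo $6$.

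\begin{df}
Let $b_{k,j}(X)$ be the multiplicity of $L_j$ in $\partial_kX$.
An \textbf{index} of $X$ is a number $j$ with $b_{k,j}(X)\neq0$ for some $k$.
The \textbf{size} of $X$ is $|X|=\sum_{k,j}b_{k,j}(X)$.
\end{df}

The size is additive in direct sums and vanishes only for $X=0$.
So every object is a finite direct sum of indecomposable ones.

The side $\gamma_k$ carries the spectral network $\Gamma_{k,j}=L_{j+k-2}\otimes\gamma_k$ of phase $j/3$, and $\Gamma_{k,j}[1]=\Gamma_{k,j+3}$.
For $k\leq5$ it is a diagram with one non-zero term, and $\Gamma_{6,j}$ is the constant diagram $L_{j+1}$.
Its only non-zero boundary values are
\begin{equation}\label{eq_side}
\partial_{k-1}\Gamma_{k,j}=L_{j-1},\qquad\partial_k\Gamma_{k,j}=L_{j+1}.
\end{equation}
The standard complex of morphisms between diagrams shows that $\partial_k$ and $\partial_{k-1}$ induce isomorphisms
\begin{equation}\label{eq_adj}
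\Hom(\Gamma_{k,j},X)\cong\Hom(L_{j+1},\partial_kX),\qquad
\Hom(X,\Gamma_{k,j})\cong\Hom(\partial_{k-1}X,L_{j-1}).
\end{equation}
In particular
\begin{equation}\label{eq_dim}
\dim\Hom(\Gamma_{k,j},X)=b_{k,j+1}+b_{k,j+2},\qquad
\dim\Hom(X,\Gamma_{k,j})=b_{k-1,j-1}+b_{k-1,j-2}.
\end{equation}
Either family of dimensions determines the finitely supported table $b_{k,j}$.

Rotation of $S$ by $\pi/3$ is an automorphism of $\mc F$ which adds $1/3$ to all phases and sends $\Gamma_{k,j}$ to $\Gamma_{k-1,j+1}$.
By~\eqref{eq_dim} it raises all indices by $1$.

\subsection{Phases and central charge}

Let $\mc P(\phi)\subset\mc D$ consist of the objects represented by a spectral network of phase $\phi$.
Let $\mc N(\phi)\subset\mc P(\phi)$ consist of those for which the network can be chosen in $\Fstr$.

\begin{prop}\label{prop_basic}
\begin{enumerate}
\item If $\phi>\psi$, then $\Hom(\mc P(\phi),\mc P(\psi))=0$.
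\item The class $\mc N(\phi)$ is closed under extensions.
\item For every $X\in\mc F$ we have $Z(X)=\eta\sum_{k,j}b_{k,j}(X)\rho^j$. In particular $Z$ is a homomorphism on $K_0(\mc D)$.
\item If $0\neq X\in\mc P(\phi)$, then $Z(X)\in\RR_{>0}e^{\pi i\phi}$, and every index $j$ of $X$ satisfies $|j-3\phi|\leq1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $X,Y$ be networks of phases $\phi,\psi$.
Filter the central fiber of $\hom(X,Y)$ by the angle $\pi\vartheta\geq0$ of the path or identity $x:e\to e'$.
The graded pieces have $H^0$ equal to sums of spaces $\Hom(X_e,Y_{e'}[-|x|])$.
By~\eqref{eq_degree} the source has phase $\phi-\alpha_e$ and the target has the smaller phase $\psi-\alpha_e-\vartheta$.
So these spaces vanish, and we conclude by (N).

(2) Multiplying an extension class by a large power of $t$ does not change the middle term.
We may thus assume that the class is represented by a closed morphism of networks which vanishes modulo $t^{>0}$.
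The coefficients of the resulting extension are direct sums.

(3) In~\eqref{eq_Z}, the factor $\mathrm{length}(e)e^{\pi i\alpha_e}$ is the head of $e$ minus its tail.
Collect the terms by vertices.
The gradings used to define $T_v$ and $\widehat T_v$ orient all edges towards $v$ or all away from it, and at $p_k$ they orient them towards $p_k$.
Interior vertices contribute nothing by Lemma~\ref{lem_vertex}, so $Z(X)=\sum_kp_kZ(T_{p_k}X)$.

Choose a string $\gamma\cong\gamma_k$ running between $G\cup H$ and $\partial S$, as Lemma~\ref{lem_polygon} allows.
It precedes all edges of $G$ at $p_k$ and follows all of them at $p_{k-1}$.
Hence $\hom(E\otimes\gamma,X)$ has central fiber $\hom(E[1],T_{p_k}X)$.
By~\eqref{eq_adj}, over $\bK$ it is quasi-isomorphic to $\hom(E[1],\Delta_kX)$, where $\Delta_6=\Delta_0[2]$.
Comparing Euler characteristics for all $E$ shows that $T_{p_k}X$ and $\Delta_kX$ have the same class in $K_0(\mc E)$.
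Finally $p_kZ(\Delta_kX)=\eta\sum_jb_{k,j}\rho^j$.

(4) Each term of~\eqref{eq_Z} lies in $\RR_{\geq0}e^{\pi i\phi}$.
If all vanish, then all coefficients are zero objects, and the filtration in (1) shows that $X=0$.
If $b_{k,j}\neq0$, then~\eqref{eq_dim} gives non-zero maps $\Gamma_{k,j-1}\to X$ and $X\to\Gamma_{k+1,j+1}$. Now apply (1).
\end{proof}

\subsection{Indecomposable objects}\label{subsec_indec}

Let $\mc U_j\subset\mc D$ consist of the objects all of whose indices are $\geq j$.
By~\eqref{eq_dim} it is the left orthogonal of the $\Gamma_{k,i}$ with $i\leq j$.
So it is closed under extensions, and $\mc U_j[1]=\mc U_{j+3}\subset\mc U_j$.
Let $\mc U_j^\perp$ consist of the $X$ with $\Hom(\mc U_j,X)=0$.

\begin{lemma}\label{lem_split}
Every indecomposable object lies in $\mc U_j$ or in $\mc U_j^\perp$.
\end{lemma}

\begin{proof}
By rotation we may take $j=0$. Write $\mc U=\mc U_0$.
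Replace $F_4$ and $F_5$ by the fibers $F_4'$ and $F_5'$ of $F_3\to F_4$ and $F_3\to F_5$.
This identifies $\mc D$ with the bounded derived category of the finite length abelian category $\mc A$ of diagrams
\begin{equation}\label{eq_double}
F_1\to F_2\to F_3\leftarrow F_5'\leftarrow F_4'
\end{equation}
of $A_2$-representations. The inverse is given by taking cones.
The diagram~\eqref{eq_double} describes two filtrations of $F_3$, with subquotients $\Delta_0,\Delta_1,\Delta_2$ and $\Delta_3[-1],\Delta_4[-1],\Delta_5[-1]$.
An object lies in $\mc U$ exactly if, in both filtrations, the three subquotients involve only $L_i$ with $i\geq0$, $i\geq1$, and $i\geq2$, respectively.
For the t-structure with heart $\mc A$ this gives
\[
\mc D^{\leq-1}\subset\mc U\subset\mc D^{\leq0}.
\]
Since $\mc U$ is closed under extensions, it follows that $\mc T=\mc U\cap\mc A$ is closed under extensions and quotients, and that $\mc U$ consists of the objects of $\mc D^{\leq0}$ with $H^0$ in $\mc T$.

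Given $X$, let $T$ be the largest subobject of $H^0X$ in $\mc T$, and let $X_1$ be the fiber of $\tau^{\leq0}X\to H^0X/T$.
Then $X_1\in\mc U$.
The cone $X_2$ of $X_1\to X$ lies in $\mc D^{\geq0}$ and has $H^0X_2=H^0X/T$, which receives no non-zero map from $\mc T$.
Hence $X_2\in\mc U^\perp$.

As $\Lambda$ has finite global dimension, $\mc D$ has a Serre functor $\mathbb S$, with $\Hom(X,Y)^*\cong\Hom(Y,\mathbb SX)$~\cite{Happel}.
Taking $Y=\Gamma_{k,j}$ and using~\eqref{eq_dim}, we find $b_{k,j+3}(\mathbb SX)=b_{k-1,j}(X)$.
So $\mathbb S^{-1}X_1[1]\in\mc U$, and
\[
\Hom(X_2,X_1[1])\cong\Hom(\mathbb S^{-1}X_1[1],X_2)^*=0.
\]
Therefore $X\cong X_1\oplus X_2$.
\end{proof}

\begin{prop}\label{prop_narrow}
Let $X$ be indecomposable with smallest index $0$.
Then either all indices of $X$ are $0$ or $1$, or $X\in\mc N(1/3)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem_split}, $X\in\mc U_1^\perp$.
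No object of $\mc U_1^\perp$ has an index $\geq3$, by~\eqref{eq_dim} and because $\Gamma_{k,j}\in\mc U_1$ for $j\geq2$.
We show by induction on the size that every indecomposable $X\in\mc U_1^\perp$ having $2$ as an index lies in $\mc N(1/3)$.

Choose $k$ and a summand $L_2$ of $\partial_kX$, and put $\Gamma=\Gamma_{k,1}$.
By~\eqref{eq_adj} the inclusion of this summand comes from a map $f$, which we complete to a triangle
\[
\Gamma\xrightarrow{f}X\longrightarrow X'\xrightarrow{h}\Gamma[1].
\]
We claim that $X'\in\mc U_1^\perp$.
Let $g:Y\to X'$ with $Y\in\mc U_1$.
If $hg=0$, then $g$ factors through $X$ and vanishes.
Otherwise let $\widetilde Y$ be the fiber of $hg$.
The triangle
\[
L_0\to\partial_{k-1}\widetilde Y\to\partial_{k-1}Y\to L_3
\]
does not split, by~\eqref{eq_adj}, and $\Hom(\partial_{k-1}Y,L_0)=0$.
So $\Hom(\partial_{k-1}\widetilde Y,L_0)=0$.
With~\eqref{eq_side} this gives $\widetilde Y\in\mc U_1$.
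But $f$ factors through $\widetilde Y$, so $f=0$. This contradiction proves the claim.

In particular $3$ is not an index of $X'$, so $\partial_{k-1}f:L_0\to\partial_{k-1}X$ is non-zero.
Taking its cone either deletes a summand $L_0$ or replaces a summand $L_1$ by $L_2$.
Since $\partial_kf$ deletes a summand, $|X'|<|X|$.

The map $h$ is non-zero on every indecomposable summand of $X'$, for otherwise that summand would split off from $X$.
By~\eqref{eq_dim} each such summand has $2$ or $3$ as an index, hence $2$.
By induction it lies in $\mc N(1/3)$.
So does $\Gamma$, and Proposition~\ref{prop_basic}(2) finishes the proof.
\end{proof}

\section{Existence of spectral networks}\label{sec_exist}

Up to rotation, Proposition~\ref{prop_narrow} leaves two kinds of indecomposable objects to consider.
Those whose only index is $0$ are treated in Subsection~\ref{subsec_zero}.
Those with the two indices $0$ and $1$ are reduced to simpler objects in Subsection~\ref{subsec_step}.
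The last subsection assembles the proofs.

\subsection{Objects of phase 0}\label{subsec_zero}

\begin{prop}\label{prop_zero}
If $0$ is the only index of $X$, then $X\in\mc N(0)$.
\end{prop}

\begin{proof}
In~\eqref{eq_double}, both filtrations now have subquotients which are sums of copies of $A$, $B$, and $C$, in this order.
So $F_3$ is a representation $f:U\to W$.
The $i$-th filtration, $i=1,2$, is given by subspaces $U_i\subset U$ and $W_i\subset W$ such that $f:U_i\to W/W_i$ is an isomorphism, and $X$ is the $\Lambda$-module
\begin{equation}\label{eq_pure}
(0\to W_1)\ \to\ (U_1\to W)\ \to\ (U\to W)\ \to\ (U\to W/W_2)\ \to\ (U/U_2\to0).
\end{equation}
Giving $(U_i,W_i)$ is the same as giving a map $g_i:W\to U$ with $g_ifg_i=g_i$, via $U_i=\im g_i$ and $W_i=\ker g_i$.
Then $h_i=fg_i$ and $g_if$ are idempotent, so~\eqref{eq_pure} is an exact functor of the quiver representation $(f,g_1,g_2)$.
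By Proposition~\ref{prop_basic}(2) we may assume that this representation is simple.

\medskip
\noindent\emph{Case 1: the eigenvalues of $h_1h_2$ are integral over $\bR$.}
The powers of $h_1h_2$ then span a finitely generated $\bR$-module.
By the relations, every word in $f,g_1,g_2$ is such a power with a bounded number of letters added at either end.
So $U$ and $W$ contain lattices preserved by $f,g_1,g_2$.
Formula~\eqref{eq_pure} now defines a diagram $F$ of free $\bR$-modules, and the reduction of $\Delta_kF$ is a sum of copies of $L_k$.

Consider the star with edges $s_k=[0,p_k]$, graded by $-k/3$, and cut the leg $s_5$.
What remains is the path category of $s_4\to\cdots\to s_0$, with arrows in degree $0$.
This is the category of indecomposable projective representations of $A_5$, with $s_k$ in the role of $[k+1,5]$.
The standard projective resolution of $F$ gives the object
\[
\Cone\Big(\bigoplus_{k=1}^4F_k\otimes s_k\longrightarrow\bigoplus_{k=0}^4F_{k+1}\otimes s_k\Big).
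\]
Its coefficient on $s_k$ is the reduction of $\Delta_kF$.
Extend it along $s_5$ by Lemma~\ref{lem_cut}.
The new coefficient is the reduction of $F_5$, a sum of copies of $L_2$, and the new edge has grading $-2/3$.
We obtain a spectral network of phase $0$.
The extension functor sends $s_k$ to a string isomorphic to $[k+1,5]$ by Lemma~\ref{lem_polygon}, so this network represents $X$ by Lemma~\ref{lem_rigid}.

\medskip
\noindent\emph{Case 2: some eigenvalue is not integral.}
Choose a minimal non-zero $h_1h_2$-invariant subspace $V\subset W$ on which the restriction $\lambda$ of $h_1h_2$ has a non-integral eigenvalue.
The characteristic polynomial of $\lambda$ is irreducible and $\bK$ is complete, so all its roots have the same valuation $-v<0$.
In particular $\lambda$ and $\lambda-1$ are invertible.
It follows that $h_1$ is the identity on $V$, that $h_2$ is injective on $V$, and that $V\cap h_2V=0$.
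Thus $g_1V\oplus g_2V\subset U$ and $V\oplus h_2V\subset W$ form a subrepresentation $X_\lambda$.
Its structure depends only on $(V,\lambda)$, since $g_1h_2=g_1\lambda$ on $V$.
By simplicity $X=X_\lambda$.

We construct $X_\lambda$ on the boundary of $H$. Let $a$ be the area of $H$.
Put $\gamma=\gamma_6[1]$, so that the corners $x:\gamma\to\gamma_1$ and $y:\gamma_5\to\gamma$ have degree $0$.
Let $N$ be the diagram $L_{-1}\to L_0\to L_1\to L_2\to L_3$ with non-zero maps defined over $\kk$, a network of phase $0$.
Let $Q$ be the fiber of $1\otimes y:N\to L_3\otimes\gamma$, and let $P=C[-1]\otimes\gamma$.
The complex $\hom(P,Q)$ has the basis $\xi_0=\varepsilon\otimes1_\gamma$, $\xi_1=1\otimes x$, both in degree $0$.
For an $n\times n$ matrix $u$ over $\bR$, where $n=\dim V$, put
\[
X(u)=\Cone\big(1\otimes\xi_0+u\otimes\xi_1:P^n\to Q^n\big).
\]
Its coefficient on $\gamma$, which has grading $-1/3$, is $B^n$.
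So $X(u)$ is a network of phase $0$.
If $u\in GL_n(\bR)$, then $T_{p_k}X(u)$ is an extension of $L_{k+1}^n$ by $L_{k-1}^n$ with invertible class, and hence equals $L_k^n$.

To identify $X(u)$, note that in the basis with $t^{-a}x$ in place of $x$ the category $\mc A_{\partial H}\otimes\bK$ is defined over $\kk$.
So are $P$, $Q$, $\xi_0$, $t^{-a}\xi_1$, and the isomorphism $\gamma\cong[1,5]$.
This isomorphism turns $P$ into the constant diagram $C[-1]$.
It turns $Q$ into the fiber of the non-zero map from $N$ to the constant diagram $A[1]$, which is
\[
C[-1]\oplus A\ \xrightarrow{\varepsilon\oplus1}\ A\oplus A\ \longrightarrow\ \big(C\xrightarrow{(1,1)}A\oplus A\big)\ \longrightarrow\ \big(C\xrightarrow{1}A\big)\ \longrightarrow\ 0 .
\]
Here the second map is the inclusion, and the third kills the first copy of $A$.
A map $P\to Q$ is determined by its first component $(\mu,\kappa\varepsilon):C[-1]\to C[-1]\oplus A$.
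Since $\xi_0$ factors through $A\otimes\gamma$, the basis $\xi_0,t^{-a}\xi_1$ has coordinates $(\mu,\kappa)=(0,\kappa_0)$ and $(\mu_1,\kappa_1)$, with $\kappa_0,\mu_1\in\kk^\times$ and $\kappa_1\in\kk$.
Thus $X(u)$ is the cone of the map with matrix coordinates
\[
\mu=\mu_1t^au,\qquad\kappa=\kappa_0+\kappa_1t^au.
\]
If $\det u\neq0$, taking the cone term by term gives the module~\eqref{eq_pure} with $U=W=\bK^n\oplus\bK^n$ and
\[
f=\begin{pmatrix}\mu&1\\\kappa&1\end{pmatrix},\qquad U_1=W_2=\bK^n\oplus0,\qquad U_2=W_1=0\oplus\bK^n.
\]
Any signs are absorbed in the constants.
We get $h_1(w,w')=(w,\kappa\mu^{-1}w)$ and $h_2(w,w')=(w',w')$.
So $h_1h_2$ acts on the image of $h_1$ as
\begin{equation}\label{eq_lambda}
\kappa\mu^{-1}=c_0(t^au)^{-1}+c_1,\qquad c_0\in\kk^\times,\quad c_1\in\kk.
\end{equation}
If this matrix is conjugate to $\lambda$, then $X(u)$ contains $X_\lambda$, and equals it for dimension reasons.

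We therefore take $u=c_0t^{-a}(\lambda-c_1)^{-1}$, whose eigenvalues have valuation $v-a$.
If $v\geq a$, the rational canonical form of $u$ has entries in $\bR$, and $X(u)$ is the required network.
If $v<a$, carry out the construction on the concentric hexagon $H'$ of area $v$.
There $u\in GL_n(\bR)$.
By Corollary~\ref{cor_legs} with $\theta=\beta=0$, the object $\iota X(u)$ represents $X_\lambda$ and has coefficient $L_k^n$ on the leg of grading $-k/3$.
It is a network of phase $0$.
\end{proof}

\subsection{Induction step}\label{subsec_step}

For $Y\in\mc D$, let $\Theta(Y)$ be the fiber of a map from $Y$ to a direct sum of copies of the objects $\Gamma_{k,3}$, $k\in\ZZ/6$, whose components form a basis of each $\Hom(Y,\Gamma_{k,3})$.
It is well defined up to isomorphism and compatible with direct sums.

\begin{lemma}\label{lem_descent}
Let $X$ be indecomposable, with $\partial_kX=L_0^{m_k}\oplus L_1^{n_k}$, and suppose that $m=\sum m_k$ and $n=\sum n_k$ are positive.
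Then $X\cong\Theta(X')$ for an indecomposable $X'$ with indices in $\{0,1,2\}$ and $Z(X')=\eta(m+n\rho^2)$.
Either $|X'|<|X|$, or the indices of $X'$ are exactly $0$ and $2$.
\end{lemma}

\begin{proof}
By~\eqref{eq_adj}, the inclusions $L_1^{n_k}\to\partial_kX$ determine the first map of a triangle
\[
\bigoplus_k\Gamma_{k,0}^{n_k}\longrightarrow X\longrightarrow X'\xrightarrow{\ h\ }\bigoplus_k\Gamma_{k,3}^{n_k}.
\]
Under $\partial_k$ the first map becomes $L_1^{n_k}\oplus L_{-1}^{n_{k+1}}\to L_1^{n_k}\oplus L_0^{m_k}$.
This is diagonal, since $\Hom(L_{-1},L_1)=0$, and it is the identity on the first summand.
So we have a triangle
\[
L_{-1}^{n_{k+1}}\longrightarrow L_0^{m_k}\longrightarrow\partial_kX'\longrightarrow L_2^{n_{k+1}}.
\]
Since $\Hom(L_0,L_2)=\Hom(L_3,L_2)=0$, the components of its last map form a basis of $\Hom(\partial_kX',L_2)$.
By~\eqref{eq_adj}, the components of $h$ form bases of the spaces $\Hom(X',\Gamma_{k,3})$. Hence $X\cong\Theta(X')$.
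If $d_k$ is the rank of the matrix $L_{-1}^{n_{k+1}}\to L_0^{m_k}$, then
\[
\partial_kX'=L_0^{m_k-d_k}\oplus L_1^{d_k}\oplus L_2^{n_{k+1}-d_k}.
\]
This gives the indices and, as $1+\rho^2=\rho$, the central charge.
It also gives $|X'|=|X|-\sum d_k$, and hence the final alternative.

A non-zero summand $Y$ of $X'$ has $\Theta(Y)\neq0$.
Otherwise it would be a sum of objects $\Gamma_{k,3}$ and would have $4$ as an index.
Since $X$ is indecomposable, so is $X'$.
\end{proof}

We now realize $\Theta$ geometrically.
Given $m,n>0$, put $w=m+n\rho$ and $w'=m+n\rho^2$.
Write their arguments as $\pi\phi$ and $\pi\phi'$, with $0<\phi<1/3$ and $0<\phi'<2/3$.
Let
\[
\zeta=\overline{w'}/\overline w,\qquad\theta=\phi-\phi',\qquad H'=\zeta H,\qquad q_k=\zeta p_k.
\]
A direct computation gives
\begin{equation}\label{eq_geometry}
p_0-q_0=\eta n/\overline w,\qquad q_0-p_1=\eta m\rho/\overline w.
\end{equation}
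These vectors have arguments $\pi\phi$ and $\pi(\phi+1/3)$.
So $q_0$ lies in the interior of the triangle $0p_0p_1$, and Corollary~\ref{cor_legs} applies with $\beta=\phi$.
Besides the legs $s_k=[q_k,p_k]$ we use the segments $r_k=[p_{k+1},q_k]$, see Figure~\ref{fig_step}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\fill[gray!20] (-10.893:1.964) -- (-70.893:1.964) -- (-130.893:1.964) -- (-190.893:1.964) -- (-250.893:1.964) -- (-310.893:1.964) -- cycle;
\foreach \k in {0,...,5}{
  \draw[gray] ({-60*\k}:3) -- ({-60*\k-60}:3);
  \draw[very thick] ({-10.893-60*\k}:1.964) -- ({-60*\k}:3);
  \draw[thick,dashed] ({-10.893-60*\k}:1.964) -- ({-60*\k-60}:3);
}
\node at (0,0) {$H'$};
\node[right] at (0:3) {$p_0$};
\node[below right] at (-60:3) {$p_1$};
\node[left] at (-10.893:1.964) {$q_0$};
\node at (2.35,0.03) {$s_0$};
\node at (1.98,-1.2) {$r_0$};
\end{tikzpicture}
\caption{The new layer for $(m,n)=(2,1)$, with the legs $s_k$ solid and the segments $r_k$ dashed.}
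\label{fig_step}
\end{figure}

\begin{lemma}\label{lem_layer}
If $Y\in\Fstr'$ is a spectral network of phase $\phi$, then $\Theta(\iota Y)\in\mc N(\phi)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_polygon}, the string $\widetilde\gamma_k=r_{k-1}\cup s_{k-1}$ is isomorphic over $\bK$ to $\gamma_k$.
So $\widetilde\Gamma_k=L_{k+1}\otimes\widetilde\gamma_k$ represents $\Gamma_{k,3}$.
We compute near $q_0$, where the relevant object is $\widetilde\Gamma_1=C\otimes\widetilde\gamma_1$.
The computation near $q_k$ is the same, with the subscripts of the $L_j$ raised by $k$ and the gradings lowered by $k/3$.

The string $\widetilde\gamma_1$ has grading $\phi+1/3$ on $r_0$ and $\phi$ on $s_0$.
The edges of $Y$ at $q_0$ have standard gradings in $[\theta-1/3,\theta+1/3]$, and
\[
\theta+1/3<\phi+1/3<\phi+1<\theta+5/3.
\]
So $r_0$ meets $H'$ only in $q_0$, and the counterclockwise order at $q_0$ is: the edges of $Y$, then $r_0$, then $s_0$.
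The coefficients of $Y$ at $q_0$ have phases in $[\phi'-1/3,\phi'+1/3]\subset(-1/3,1)$, so they are sums of copies of $A,B,C$.
Hence their iterated extension $T=T_{q_0}(Y)$ is a representation $U\to W$ of $A_2$ over $\kk$.

In the union of the supports of $\iota Y$ and $\widetilde\Gamma_1$, the edge $s_0$ is a leg.
By Lemma~\ref{lem_cut} we may cut it, which reduces $\widetilde\gamma_1$ to $r_0$.
At $p_1$ the edge $r_0$ precedes $s_1$, so the only paths from the support of $\iota Y$ to $r_0$ are at $q_0$.
Thus $\hom(\iota Y,\widetilde\Gamma_1)$ is quasi-isomorphic to a complex with central fiber $\hom(T,C)$.
As $C$ is injective, the cohomology of the latter is $\Hom(T,C)=U^*$, in degree $0$.
By (N), the module $\Hom(\iota Y,\widetilde\Gamma_1)$ is free over $\bR$, and any basis of it reduces to a basis of $U^*$.

Choose such bases for all $\widetilde\Gamma_k$, and let $X\in\Fstr$ be the fiber of the resulting map from $\iota Y$ to a sum of copies of the $\widetilde\Gamma_k$.
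Then $X$ represents $\Theta(\iota Y)$.
Inside $H'$ it has the same coefficients as $Y$.
On $r_0$ its coefficient is $U\otimes C[-1]$, which gives the total phase $-1/3+(\phi+1/3)=\phi$.
On $s_0$, by Lemma~\ref{lem_vertex}, its coefficient is $T_{q_0}(X)$.
This is the fiber of the projection $T\to U\otimes C$, namely $W\otimes A$, which gives the total phase $0+\phi$.
So $X$ is a spectral network of phase $\phi$.
\end{proof}

\subsection{Conclusion and a further question}

\begin{theorem}\label{thm_exist}
Every indecomposable object $X\in\mc D$ lies in $\mc N(\phi)$ for some $\phi$.
\end{theorem}

\begin{proof}
We use induction on $|X|$, for all radii $\eta$ at once.
After a rotation the smallest index of $X$ is $0$.
By Propositions~\ref{prop_narrow} and~\ref{prop_zero} we may assume that the indices are exactly $0$ and $1$.
Take $m,n,X'$ from Lemma~\ref{lem_descent}, and let $\phi,\phi',H'$ be the corresponding data above.

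The equivalence $\iota:\mc D'\to\mc D$ preserves the objects $\Gamma_{k,j}$.
So $X'\cong\iota Y$ for an indecomposable $Y\in\mc D'$ with the same table $b_{k,j}$ as $X'$.
Either $|Y|<|X|$, or the indices of $Y$ are exactly $0$ and $2$.
By induction in the first case, and by Proposition~\ref{prop_narrow} in the second, $Y$ is represented by a network in $\Fstr'$.
Write its phase as $\theta+\psi$.
Applying Proposition~\ref{prop_basic}(3) and (4) to the hexagon $|\zeta|H$, we find $\psi\equiv\phi'$ modulo $2$ and $-1/3\leq\psi\leq1$.
Hence $\psi=\phi'$, and the phase is $\phi$.
Lemma~\ref{lem_layer} now gives $X\cong\Theta(\iota Y)\in\mc N(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We check the axioms for the subcategories $\mc P(\phi)$ and the central charge~\eqref{eq_Z}.
The $\mc P(\phi)$ are additive, and $\mc P(\phi)[1]=\mc P(\phi+1)$.
Proposition~\ref{prop_basic} gives the vanishing of morphisms from higher to lower phase. It also shows that $Z$ is a homomorphism on $K_0(\mc D)\cong\ZZ^{10}$ with the correct argument on $\mc P(\phi)$.
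By Theorem~\ref{thm_exist} every object is a finite direct sum of objects of the $\mc P(\phi)$, and ordering the summands by decreasing phase gives a Harder--Narasimhan filtration.

It remains to prove the support property, which asks for a bound $\|[X]\|\leq\mathrm{const}\cdot|Z(X)|$ on semistable objects, for some norm on $K_0(\mc D)\otimes\RR$.
Since $[F_k]=\sum_{i<k}[\Delta_iX]$, the norm of $[X]$ is at most a constant times $|X|$.
For $X\in\mc P(\phi)$, Proposition~\ref{prop_basic}(3) and (4) give
\[
|Z(X)|=\eta\sum_{k,j}b_{k,j}\cos\pi(j/3-\phi)\ \geq\ \frac\eta2\,|X|.\qedhere
\]
\end{proof}

The algebraic part of the argument, from Lemma~\ref{lem_split} to Lemma~\ref{lem_descent}, depends on the hexagon mainly through the phases of its sides.
The geometric step uses regularity more seriously: by~\eqref{eq_geometry}, the six new vertices again form a regular hexagon.

\begin{question}
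Does the same descent prove Conjecture~\ref{conj} for convex hexagons whose sides are parallel to those of a regular one?
\end{question}

\end{document}
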